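\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{varthm}{Theorem \ref{variants}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Nov}{\mathrm{Nov}}
\newcommand{\bt}{\mathbf{t}}

\title{Kontsevich-Manin reconstruction fails in positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
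\noindent
For all $g,k\geq1$ we give a smooth projective variety, with cohomology generated by divisors, whose genus~$g$ Gromov-Witten invariants cannot be reconstructed from those with fewer than $kg$ points.
This remains so if one is given the invariants of all other genera, all tautological relations and the Virasoro constraints.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth projective variety whose cohomology is generated by divisors.
The first reconstruction theorem of Kontsevich and Manin \cite{KM94} recovers all genus~$0$ Gromov-Witten invariants of $X$ from those with at most three points.
The number three does not depend on $X$.

Extensions to higher genus have needed more from $X$.
Getzler \cite{Ge97} assumed that $X$ has no primitive cohomology above degree~$2$, and showed that one point then suffices in genus~$1$.
After Belorousski and Pandharipande \cite{BP00} had treated $\PP^2$ in genus~$2$, Wennink \cite{We22} proved that under Getzler's hypothesis two points suffice in genus~$2$.
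He also speculated that $g$ points might suffice in genus~$g$.
In a different direction, semisimple quantum cohomology determines all higher genera \cite{Gi01,Te12}.

This leaves the question of whether the theorem of Kontsevich and Manin extends to positive genus under its own hypothesis, perhaps with more points or with relations that are yet to be found.
We show that it does not.

\begin{mainthm}
For every $k\geq1$ there is a smooth projective variety $X$, with cohomology generated by classes of divisors, such that the following holds for every $g\geq1$.
There are classes $I'_{h,n}$, defined in all genera $h$ and satisfying the Kontsevich-Manin axioms for $X$, such that
\begin{enumerate}[label=\roman*)]
\item $I'_{h,n}$ is the Gromov-Witten class of $X$ if $h\neq g$ or $n<kg$,
\item some primary genus~$g$ invariant of $I'$ with $kg$ points differs from the Gromov-Witten invariant of $X$,
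\item $I'$ has the same Virasoro expressions as the Gromov-Witten theory of $X$.
\end{enumerate}
\end{mainthm}

Since $I'$ consists of cohomology classes on $\Mb_{h,n}$, its invariants obey every tautological relation, whether or not it is one of Pixton's.
So no number of points depending only on the genus suffices.
In particular, the hypothesis in the theorems of Getzler and Wennink cannot be replaced by that of Kontsevich and Manin.
Part iii) says that the Virasoro constraints \cite{EHX97}, of which a proof was recently announced in \cite{LW26}, do not help.
We do not use that proof.

The same construction gives two further statements.

\begin{varthm}
In Theorem~\ref{main} one can take $X$ rational, if $I'$ is only required up to genus~$g$.
One can take $X$ simply connected of dimension $18$, if its cohomology is only required to be generated by $H^2(X)$.
\end{varthm}

These are results about what the universal equations determine.
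We do not claim that $I'$ is the Gromov-Witten theory of a second variety.
Our examples do not satisfy Getzler's hypothesis, so they say nothing about Wennink's speculation under that hypothesis.

We obtain $I'$ by adding to the Gromov-Witten classes a term supported over a single smooth curve $C$ of genus~$g$.
We first show that such terms are classified by one equation on the powers $C^n$ (Proposition~\ref{lifting}).
For terms of exponential form this equation is the quantum differential equation of $X$, with the Euler class of $C$ in place of the loop parameter (Proposition~\ref{exponential}).
Iritani's theorem on blowups \cite{Ir23} provides solutions, which behave like families of curves in the centre of the blowup.
We choose a class that has negative canonical degree on the centre, where it cannot be effective, but is effective in the ambient space.
The axioms for the blowup do not detect this, and the dimension of the family can be as large as we like.

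Deforming a cohomological field theory by classes that vanish on the boundary is an idea of Pandharipande and Zvonkine \cite{PZ19}.
Our classes need not vanish along rational tails, and the main work is to match them there with the genus~$0$ theory, the grading and the effective cone of an actual variety.

\section{Conventions}
Every target $X$ is a smooth complex projective variety whose rational cohomology $H=H^*(X)$ is generated by $H^2(X)$.
We write $|x|=i$ for $x\in H^{2i}$, and the degree of a homogeneous expression is always counted in this way.
Curve classes are taken modulo torsion.
The Novikov ring $\Nov$ consists of the series $\sum c_\beta Q^\beta$ over effective classes $\beta$, with $c_\beta\in\Q$.
We give $Q^\beta$ the degree $c_1(X)\cdot\beta$.
For $D\in H^2(X)$ we let $\partial_D$ be the derivation $Q^\beta\mapsto (D\cdot\beta)Q^\beta$.
The derivative of a power series on $H$ in the direction $x\in H$ is written $\nabla_x$.

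\section{Gromov-Witten theory}
We recall the axioms of \cite{KM94} and the form of the Virasoro constraints that we will use.

\begin{definition}
A family of $\mathfrak{S}_n$-equivariant linear maps
\[I_{h,n}:H^{\otimes n}\rightarrow H^*(\Mb_{h,n})\otimes\Nov,\qquad 2h-2+n>0,\]
satisfies the \emph{Kontsevich-Manin axioms} for $X$ if its part with $\beta=0$ agrees with the Gromov-Witten classes and the following hold, where $\pi$ forgets the last point.
\begin{itemize}
\item (Grading) $I_{h,n}(x_1,\ldots,x_n)$ has degree $\sum|x_i|+(h-1)\dim X$.
\item (Unit) $I_{h,n+1}(x_1,\ldots,x_n,1)=\pi^*I_{h,n}(x_1,\ldots,x_n)$.
\item (Divisor) $\pi_*I_{h,n+1}(x_1,\ldots,x_n,D)=\partial_DI_{h,n}(x_1,\ldots,x_n)$ for $D\in H^2(X)$.
\item (Splitting) The pullback of $I_{h,n}$ along a gluing map is $I_{h_1,n_1+1}\otimes I_{h_2,n_2+1}$ or $I_{h-1,n+2}$, with the diagonal of $X$ inserted at the node.
\end{itemize}
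The axioms hold \emph{up to genus $g$} if we only ask for the classes with $h\leq g$.
\end{definition}
The effectivity axiom is contained in the definition of $\Nov$.
For the motivic axiom see Remark~\ref{motivic}.

The genus~$0$ part will always be that of $X$.
By raising one index we view it as a family of operations
\[m_J:H^{\otimes J}\rightarrow H\otimes H^*(\Mb_{0,J\cup\{\bullet\}})\otimes\Nov,\qquad |J|\geq2.\]
Let $\bar m_J$ be the integral of $m_J$ over the moduli space.
The big quantum product is $x\star_t x'=\sum_n\frac1{n!}\bar m(x,x',t,\ldots,t)$, and $\star_0$ is the small one.

\subsection{Descendants}
Let $S_u(z)=1+O(z^{-1})$ be the usual solution of $z\nabla_xS_u=x\star_uS_u$ given by the $2$-pointed genus~$0$ descendant invariants.
By \cite{KM98}, in the form given in \cite{Gi01}, the descendant potential in genus $h\geq1$ is
\begin{equation}\label{ancestor}
F_h(\bt)=\sum_{n,l\geq0}\frac{1}{n!\,l!}\int_{\Mb_{h,n+l}}I_{h,n+l}\big(\bar\bt(\bar\psi_1),\ldots,\bar\bt(\bar\psi_n),u,\ldots,u\big).
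\end{equation}
Here $\bar\bt(z)=z+[S_u(z)(\bt(z)-z)]_+$, the classes $\bar\psi_i$ are pulled back from $\Mb_{h,n}$, and the terms with $n=0$ form the primary potential at $u$.
By the axioms the right-hand side is independent of $u$.
We take \eqref{ancestor} as the definition of the descendant invariants of any family satisfying the axioms, and define the $0$-pointed genus~$1$ invariants by the divisor equation.
Taking $u=0$ shows that the $n$-pointed invariants depend only on $I_{h,n}$ and on genus~$0$.

These invariants satisfy the string, dilaton and divisor equations and all equations induced by tautological relations.
Those are the equations allowed in the definition of reconstruction in \cite[Section 4]{We22}.

\subsection{The Virasoro constraints}\label{virasorobackground}
Let $L_m$, $m\geq-1$, be the Virasoro operators of $X$ and let $\mathcal{Z}=\exp\sum\hbar^{h-1}F_h$.
We call the coefficient of $\hbar^{h-1}$ in $\mathcal{Z}^{-1}L_m\mathcal{Z}$ a \emph{Virasoro expression} of genus $h$.
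The constraints say that these vanish.

Suppose first that all cohomology of $X$ is of type $(i,i)$, and put $\mu(x)=(|x|-\frac12\dim X)x$.
We use the following facts from \cite{Gi01,Gi04}.
The operator $L_m$ is the quantization of
\[\ell_m=z^{-1}\big(z^2\partial_z+z(\mu+\tfrac12)+c_1(X)\big)^{m+1}.\]
The variables $\bt$ are coordinates on the Lagrangian cone of $X$.
The points of this cone can be written uniquely as $-zS_u^{-1}y$, with $u\in H$ near $0$ and $y=y_0+y_1z+\cdots$ near $1$.
For this $u$ we have $\bar\bt=z(1-y)$.
The linear vector field $\ell_m$ is tangent to the cone, and
\begin{equation}\label{conjugate}
S_u\ell_mS_u^{-1}=z^{-1}\big(z^2\partial_z+z(\mu+\tfrac12)+E\star_u\big)^{m+1},
\end{equation}
where $E=c_1(X)+\sum_a(1-|T_a|)u_aT_a$ is the Euler field, written in a homogeneous basis $T_a$.

Now change $F_g$ by $\delta F$ for one $g\geq1$.
The Virasoro expressions of genus less than $g$ do not change.
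Those of genus $g$ change by the derivative of $\delta F$ along $\ell_m$.
The others change only through the second order part of $L_m$.
This is a linear combination of second derivatives in the pairs of directions $\tau_i(c_1(X)^jT_a)$, $\tau_{i'}(T^a)$, where $T^a$ is the dual basis.

For general $X$ the same holds with $|x|$ replaced by the first Hodge index of $x$ in $\mu$ and $E$.
This only matters for the last example in Section~\ref{failure}.

\section{Classes supported over a fixed curve}
Fix an ample class $\omega$ on $X$.
Let $\K$ be the ring of series $\sum c_\beta Q^\beta$, with $c_\beta\in\C$ and $\beta\in\frac17H_2(X,\Z)$, that have finitely many terms below any bound on $\omega\cdot\beta$.
The denominator $7$ comes from Section~\ref{blowup}, and we will return to $\Nov$ at the end.

Let $C$ be a smooth curve of genus $g\geq1$, with point class $p$ and Euler class $e=(2-2g)p$.
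Let $\rho:C[n]\rightarrow C^n$ be the Fulton-MacPherson compactification.
Its boundary has normal crossings, with a component
\[\mathcal{D}_J\cong C[J^c\cup\{\bullet\}]\times\Mb_{0,J\cup\{\bullet\}}\]
over the diagonal $\Delta_J\cong C^{J^c\cup\{\bullet\}}$ for each $J\subset\{1,\ldots,n\}$ with $|J|\geq2$.
By \cite[Sections 5--6]{FM94}, the ring $H^*(C[n])$ is the quotient of the polynomial ring $H^*(C^n)[\mathcal{D}_J]$ by the ideal generated by
\begin{enumerate}[label=(R\arabic*)]
\item $\mathcal{D}_J\mathcal{D}_K$, when $J$ and $K$ are neither disjoint nor nested,
\item $c\,\mathcal{D}_J$, when $c\in H^*(C^n)$ vanishes on $\Delta_J$,
\item $[\Delta_{ij}]-\sum_{J\ni i,j}\mathcal{D}_J$.
\end{enumerate}

\begin{definition}
A \emph{trace} is a family of $\mathfrak{S}_n$-equivariant linear maps
$W_n:H^{\otimes n}\rightarrow H^{\mathrm{even}}(C[n])\otimes\K$, $n\geq0$, such that
\[W_n(x)|_{\mathcal{D}_J}=W_{n-|J|+1}(m_J(x_J),x_{J^c})\]
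for all $J$ and $x=(x_1,\ldots,x_n)$.
It is \emph{admissible of degree $d$} if $W_n(x)$ has degree $d+\sum|x_i|$ and
\begin{equation}\label{admissible}
W_{n+1}(x,1)=\pi^*W_n(x),\qquad \pi_*W_{n+1}(x,D)=\partial_DW_n(x).
\end{equation}
\end{definition}
The name is taken from \cite{NWZ14}.
Traces can be described without reference to $C[n]$.

\begin{proposition}\label{lifting}
The map $W_n\mapsto w_n=\rho_*W_n$ is a bijection from traces to equivariant families $w_n:H^{\otimes n}\rightarrow H^{\mathrm{even}}(C^n)\otimes\K$ that satisfy
\begin{equation}\label{diagonal}
\int_{\Delta_{ij}}c\,w_n(x)=\sum_{J\ni i,j}\int_{\Delta_J}c\,w_{n-|J|+1}(\bar m_J(x_J),x_{J^c})
\end{equation}
for all $i\neq j$ and $c\in H^*(C^n)$.
If $w$ satisfies the admissibility conditions on the spaces $C^n$, then $W$ is admissible of the same degree.
If $w$ has coefficients in a $\Nov$-submodule of $\K$, then so does $W$.
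\end{proposition}
\begin{proof}
Pairing a trace with $c$ times (R3) gives \eqref{diagonal}.
By the presentation above and Poincar\'e duality,
\begin{equation}\label{unique}
\text{a class on $C[n]$ is zero if its image under $\rho_*$ and its restrictions to all $\mathcal{D}_J$ are zero.}
\end{equation}
So the map is injective, by induction on $n$.

Let $w$ satisfy \eqref{diagonal}, and suppose that $W$ has been constructed for fewer than $n$ points.
Put $b_J=W_{n-|J|+1}(m_J(x_J),x_{J^c})$.
The classes $b_J$ and $b_K$ agree on $\mathcal{D}_J\cap\mathcal{D}_K$, by induction and the genus~$0$ splitting axiom.
Define a linear form $\lambda$ on $H^*(C^n)[\mathcal{D}_J]$ by
\[\lambda(c)=\int_{C^n}c\,w_n(x),\qquad \lambda(\mathcal{D}_J\,a)=\int_{\mathcal{D}_J}b_J\,a|_{\mathcal{D}_J},\]
for $c\in H^*(C^n)$ and any polynomial $a$.
This is well defined: on a monomial divisible by $\mathcal{D}_J\mathcal{D}_K$ with $J\neq K$, both choices give the same integral over $\mathcal{D}_J\cap\mathcal{D}_K$.

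The second formula shows that $\lambda$ kills all multiples of (R1) and (R2), and the product of (R3) with any multiple of a boundary divisor.
It kills $c$ times (R3) by \eqref{diagonal}.
So $\lambda$ descends to $H^*(C[n])$, and we let $W_n(x)$ be its Poincar\'e dual.
This class has pushforward $w_n(x)$ and restrictions $b_J$.
The statement on coefficients is clear from the construction.
Equivariance, parity and homogeneity follow from \eqref{unique}.

Finally we apply \eqref{unique} inductively to the difference of the two sides of each equation in \eqref{admissible}.
The pushforwards vanish by assumption.
For the first equation the restrictions vanish by induction and the genus~$0$ unit axiom.
For the second we use $\pi^*\mathcal{D}_J=\mathcal{D}_J+\mathcal{D}_{J\cup\{n+1\}}$.
By induction and the genus~$0$ divisor axiom, the restriction of the left-hand side to $\mathcal{D}_J$ is
\[(\partial_DW)(m_J(x_J),x_{J^c})+W(\partial_Dm_J(x_J),x_{J^c})=\partial_Db_J.\qedhere\]
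\end{proof}

Let $j_n:C[n]\rightarrow\Mb_{g,n}$ be the classifying map.

\begin{lemma}\label{pushforward}
Let $W$ be an admissible trace of degree $(\dim X-3)(g-1)$.
If we add $\delta_n=j_{n*}W_n$ to the Gromov-Witten classes $I_{g,n}$, then the grading, unit, divisor and splitting axioms still hold over $\K$ up to genus $g$.
\end{lemma}
\begin{proof}
The map $j_{n*}$ raises degrees by $3g-3$, which gives the grading.
The unit and divisor axioms follow from \eqref{admissible}, because $C[n+1]\rightarrow C[n]$ is the pullback of the universal curve.
The divisor of curves with a rational tail marked by $J$ pulls back to the reduced divisor $\mathcal{D}_J$, so the splitting axiom there is the definition of a trace.
The image of $j_n$ misses all other boundary divisors, and the splitting axiom expresses the restrictions to those in terms of lower genus.
\end{proof}

\section{Traces from the quantum differential equation}
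Let $B$ be an oriented real torus of dimension $2r>0$.
We work in the graded commutative subring
\[A=\Q\ \oplus\ \big(\Q p\oplus H^1(C)\otimes H^1(B)\big)\ \oplus\ p\otimes H^2(B)\]
of $H^*(C\times B)$, which lives in degrees $0,1,2$.
The variable $z$ has degree~$1$.
Since $e^2=0$, we can substitute $z=e$ in a power series.

\begin{definition}\label{seed}
A \emph{seed} for $X$ consists of a degree preserving linear map $P:H\rightarrow A\otimes\K[[z]]$ with $P(1)=1$ and a homogeneous element $\nu\in\K$, such that
\begin{align}
P(D\star_0x)&=P(D)P(x)+z\,\partial_DP(x),\label{small}\\
\partial_D\nu&=\nu\int_CP(D)|_{z=e}\label{normalization}
\end{align}
for all $D\in H^2(X)$ and $x\in H$.
\end{definition}

\begin{example}\label{products}
If $X$ contains no rational curves, then any graded ring homomorphism $\varphi:H\rightarrow A$ that maps $H^2(X)$ into $H^1(C)\otimes H^1(B)$ gives a seed $(\varphi,1)$.

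Seeds $(P',\nu')$ and $(P'',\nu'')$ for $X'$ and $X''$ give a seed $(P,\nu'\nu'')$ for $X'\times X''$, with $P(x'\otimes x'')=P'(x')P''(x'')$.
This is because the small quantum ring of a product is the tensor product \cite{Be99}.
\end{example}

We first extend $P$ to the big quantum product.
The argument is a variant of the usual reconstruction of the big quantum connection from the small one, as in \cite{Gi16}.

\begin{lemma}\label{extension}
There is a unique family of linear maps $P_t:H\rightarrow A\otimes\K[[z]]$, given by power series in $t\in H$, such that $P_0=P$ and
\begin{equation}\label{big}
P_t(x\star_tx')=P_t(x)P_t(x')+z\nabla_xP_t(x').
\end{equation}
It is homogeneous and satisfies
\[P_t(1)=1,\qquad\nabla_xP_t(x')=\nabla_{x'}P_t(x),\qquad\nabla_DP_t=\partial_DP_t.\]
Its Taylor coefficients lie in any subring $\mathcal{R}\subset A\otimes\K[[z]]$ that contains $\Nov[[z]]$ and $P(H)$ and is preserved by all $\partial_D$.
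\end{lemma}
\begin{proof}
At first we allow poles in $z$.
Then \eqref{big} determines $P_t$ from $P_0$, and the solution is homogeneous.
The quantum connection is flat, so there is a $\Phi_t$ with $\Phi_0=P$ and $z\nabla_x\Phi_t(x')=\Phi_t(x\star_tx')$.
The quotient $P_t=\Phi_t/\Phi_t(1)$ solves \eqref{big} and has $P_t(1)=1$.
The symmetry follows from \eqref{big}.
The derivation $\nabla_D-\partial_D$ kills the quantum product, so $(\nabla_D-\partial_D)P_t$ solves the linearization of \eqref{big}.
It vanishes at $t=0$ by \eqref{small}, and hence everywhere.

It remains to prove the last statement, which also shows that there are no poles.
Assume that all Taylor coefficients of order less than $l$ lie in $\mathcal{R}$, where $l\geq1$.
Let $G$ be the $\Nov[[z]]$-module of those $x\in H\otimes\Nov[[z]]$ for which the coefficients of order $l$ of $P_t(x)$ lie in $\mathcal{R}$.
It contains $1$.
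It contains every $D\in H^2(X)$, since $\nabla_xP_t(D)=\partial_DP_t(x)$.
We have
\[P_t(D\star_tx+z\partial_Dx)=P_t(D)P_t(x)+z\partial_D(P_t(x)),\]
and replacing $\star_t$ by $\star_0$ changes the left-hand side in order $l$ only by terms involving coefficients of lower order.
So $G$ is preserved by the operators $D\star_0+z\partial_D$.
Applying $s$ of them to $1$ gives the cup product $D_1\cdots D_s$ modulo terms with $\beta\neq0$.
These products span $H$, so $G=H\otimes\Nov[[z]]$ by Nakayama's lemma.
\end{proof}

We decompose
\[P_t(x)|_{z=e}=\chi_t(x)+\xi_t(x)+p\,\eta_t(x),\]
where $\chi_t$ is scalar, $\xi_t$ takes values in $H^1(C)\otimes H^1(B)$, and $\eta_t$ takes values in $H^0(B)\oplus H^2(B)$.
Let $\theta(x)$ be the component of $\eta_0(x)$ in $H^2(B)\otimes\K$.

\begin{proposition}\label{exponential}
A seed determines an admissible trace $W$ of degree $\deg\nu-r$, such that $W_n=0$ for $n<r$ and
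\begin{equation}\label{witness}
\int_{C[r]}W_r(x_1,\ldots,x_r)=\nu\int_B\theta(x_1)\cdots\theta(x_r).
\end{equation}
Its coefficients lie in any subring $\K^+\subset\K$ that is preserved by all $\partial_D$ and contains $\Nov$, $\nu$ and the coefficients of all $P(x)|_{z=e}$.
\end{proposition}
\begin{proof}
The expression
\[L(x_1,\ldots,x_s)=\nabla_{x_1}\cdots\nabla_{x_{s-1}}P_t(x_s)\big|_{t=0,\,z=e}\in A\otimes\K\]
is symmetric and has degree $\sum|x_i|-s+1$.
Let $\iota_K:C\times B\rightarrow C^K\times B$ be the diagonal.
We define
\begin{equation}\label{cumulants}
w_n(x)=\nu\int_B\ \sum_{\Pi}\ \prod_{K\in\Pi}\iota_{K*}L(x_K),
\end{equation}
where $\Pi$ runs over the partitions of $\{1,\ldots,n\}$.

To check \eqref{diagonal}, we restrict to $\Delta_{ij}$.
If $i$ and $j$ lie in the same block, the excess intersection formula gives a factor $e$.
If they lie in different blocks, these blocks merge and their classes are multiplied.
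So the restriction is a sum over partitions with $i$ and $j$ in one block $K$, and this block carries the class
\[e\,L(x_K)+\sum_{\substack{K=K'\sqcup K''\\ i\in K',\ j\in K''}}L(x_{K'})L(x_{K''})=\sum_{\{i,j\}\subset J\subset K}L(\bar m_J(x_J),x_{K\setminus J}).\]
This equality is \eqref{big} for $x_i$ and $x_j$, differentiated in the other directions indexed by $K$.
Collecting the terms for each $J$ gives \eqref{diagonal}.

Formula \eqref{cumulants} has degree $\deg\nu-r+\sum|x_i|$.
The unit condition holds because $L(1)=1$ and all other values of $L$ with an argument $1$ vanish.
Now insert $D$ at an extra point and integrate over that point.
If it forms a block by itself, $\nu$ is replaced by $\partial_D\nu$, by \eqref{normalization}.
If it joins a block $K$, then $L(x_K)$ is replaced by $\partial_DL(x_K)$.
The sum is $\partial_Dw_n(x)$.
So Proposition~\ref{lifting} gives an admissible trace.

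Each block contributes a class of real degree at most $2$ on $B$.
Hence only partitions with at least $r$ blocks survive the integral over $B$.
This gives \eqref{witness}, and $W_n=0$ for $n<r$ by \eqref{unique}.
For the last statement, apply Lemma~\ref{extension} to the ring of series whose value at $z=e$ lies in $A\otimes\K^+$.
\end{proof}

\begin{proposition}\label{virasoro}
Assume that all cohomology of $X$ is of type $(i,i)$, that $\deg\nu=r+(\dim X-3)(g-1)$, and that $\xi_0(c_1(X))=0$.
Then adding $j_{n*}W_n$ to $I_{g,n}$ does not change the Virasoro expressions of genus~$g$.
\end{proposition}
\begin{proof}
We first compute the change $\delta F$ in $F_g$ at the point $-zS_u^{-1}y$ of the cone.
In \eqref{ancestor} each of the first $n$ points then carries at least one $\psi$-class.
As $C[n]$ has dimension $n$, only the term $z(1-y_0)$ of $\bar\bt$ contributes, and it is paired with the component in $H^0(C[n])$ of $\sum_l\frac1{l!}\pi_*W_{n+l}(x,u,\ldots,u)$.
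By \eqref{cumulants} this component is
\[\int_BN(u)\prod_{i=1}^n\chi_u(x_i),\qquad N(u)=\nu\exp\sum_{l\geq1}\frac1{l!}\int_CL(u,\ldots,u).\]
Note that $\nabla_xN=\eta_u(x)N$.
Since $\int_{C[n]}\psi_1\cdots\psi_n=(2g-2)(2g-1)\cdots(2g-3+n)$, the binomial series gives
\begin{equation}\label{deltaF}
\delta F=\chi_u(y_0)^{2-2g}\int_BN(u).
\end{equation}

From now on we leave out $u$ and write the quantum product by juxtaposition.
The three components of \eqref{big} say that $\chi$ is multiplicative, that $\xi(xx')=\chi(x)\xi(x')+\xi(x)\chi(x')$, and that
\[(2-2g)(\nabla_x\chi)(x')=\eta(xx')-\chi(x)\eta(x')-\eta(x)\chi(x')-\int_C\xi(x)\xi(x').\]
By homogeneity and $\nabla_D=\partial_D$ we have
\[(\nabla_E\chi)(x)=|x|\chi(x),\qquad(\nabla_E\xi)(x)=(|x|-1)\xi(x).\]
So $\nabla_x(\xi(E))=(\nabla_E\xi)(x)+(1-|x|)\xi(x)=0$.
Hence $\xi(E)=\xi_0(c_1(X))=0$, and $\xi(E^j)=0$ for all $j$.
With $\varepsilon=\chi(E)$ we obtain
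\begin{equation}\label{chider}
(2-2g)(\nabla_{E^j}\chi)(x)=\eta(E^jx)-\varepsilon^j\eta(x)-\eta(E^j)\chi(x).
\end{equation}

Let a dot denote the derivative along $\ell_m$.
Then $\dot u\,y-z\dot y=S_u\ell_mS_u^{-1}(-zy)$.
By \eqref{conjugate}, the two lowest powers of $z$ give
\[\dot u=-E^{m+1},\qquad \dot y_0=\sum_{j=0}^mE^{m-j}(\mu+\tfrac32)(E^jy_0).\]
Put $c=(3-\dim X)(1-g)$.
Then $(2-2g)\chi((\mu+\frac32)x)=(2-2g)(\nabla_E\chi)(x)+c\chi(x)$.
We apply \eqref{chider} with $j=1$ to each term of $\dot y_0$, and the sum telescopes:
\[(2-2g)\chi(\dot y_0)=\eta(E^{m+1}y_0)-\varepsilon^{m+1}\eta(y_0)+(m+1)\varepsilon^m(c-\eta(E))\chi(y_0).\]
Subtracting \eqref{chider} for $j=m+1$ and $x=y_0$, we find that $\chi(y_0)^{2-2g}$ has logarithmic derivative
\[\eta(E^{m+1})+(m+1)\varepsilon^m(c-\eta(E))\]
along $\ell_m$.
Since $\dot N=-\eta(E^{m+1})N$, the derivative of \eqref{deltaF} is
\[(m+1)\,\varepsilon^m\,\chi(y_0)^{2-2g}\,(c-\nabla_E)\int_BN(u).\]
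The integral is the change in the primary potential, so it is killed by $c-\nabla_E$ by the grading and divisor axioms.
\end{proof}

\section{A blowup of $\PP^5\times\PP^5$}\label{blowup}
We need seeds for which $\deg\nu$ is large and all curve classes are effective.
One variety will provide them all.

Let $Z$ be Beauville's surface \cite[Chapter X]{Bea96}, a free quotient of the product of two Fermat quintic curves.
It has $p_g=q=0$, $b_2=2$ and ample canonical class, and it contains no rational curves.
Choose a line bundle $L_1$, not numerically proportional to $K_Z$, such that $L_1$ and $L_2=L_1+K_Z$ are very ample.
Each embeds $Z$ in $\PP^5$, and we define
\[T=\mathrm{Bl}_Z(\PP^5\times\PP^5).\]
The restriction $H^*(\PP^5\times\PP^5)\rightarrow H^*(Z)$ is surjective.
So $H^*(T)$ is generated by the two hyperplane classes and the exceptional divisor.

A basis of $H_2(T,\Z)$ is given by the classes $l_1,l_2$ of general lines in the two factors and the class $f$ of a line in an exceptional fibre.
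Since $Z$ has codimension $8$, their degrees are $6$, $6$ and $7$.
Define the semigroup
\[\Gamma=\{\beta_1l_1+\beta_2l_2+\kappa f\ :\ \beta_1,\beta_2\in\Z_{\geq0},\ \kappa\in\tfrac17\Z,\ 6\beta_1+6\beta_2+7\kappa\geq0\}.\]

\begin{lemma}\label{effective}
Every integral class in $\Gamma$ is effective.
\end{lemma}
\begin{proof}
Lines meeting $Z$ show that $l_1-f$ and $l_2-f$ are effective.
A class in $\Gamma$ equals $\beta_1(l_1-f)+\beta_2(l_2-f)+(\beta_1+\beta_2+\kappa)f$, and the last coefficient is nonnegative.
\end{proof}

A class $\gamma\in H_2(Z,\Q)$ is determined by the numbers $d_i=L_i\cdot\gamma$, and $c_1(Z)\cdot\gamma=d_1-d_2$.
We put
\[\hat\gamma=d_1l_1+d_2l_2-\tfrac17\big(c_1(N_Z)\cdot\gamma\big)f,\qquad c_1(N_Z)\cdot\gamma=5d_1+7d_2,\]
where $N_Z$ is the normal bundle.
Let $D\mapsto D_Z$ be the map $H^2(T)\rightarrow H^2(Z)$ dual to $\gamma\mapsto\hat\gamma$.
It sends $c_1(T)$ to $c_1(Z)$.
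Write $q=Q^f$ and $Q_i=Q^{l_i}$.

Iritani proves that the quantum connection of $T$, including its Novikov directions, is the direct sum of that of $\PP^5\times\PP^5$ and seven copies of that of $Z$.
This holds after a change of variables in which the Novikov monomial of $\gamma$ becomes $Q^{\hat\gamma}$.
We only need the projection to one copy of $Z$, at the origin of $H^*(T)$.
The quantum product of $Z$ is its cup product, so this part of his theorem reads as follows.

\begin{theorem}[Theorems 1.1 and 5.18 in \cite{Ir23}]\label{iritani}
There are an element $\varsigma\in H^*(Z)\otimes\C((q^{-1/7}))[[Q_1,Q_2]]$, homogeneous of degree $1$, and a linear map
\[\Psi:H^*(T)\rightarrow H^*(Z)\otimes\C[z]((q^{-1/7}))[[Q_1,Q_2]],\]
homogeneous of degree $-4$ and surjective after extension of scalars, such that
\[\Psi(D\star_0x)=(z\partial_D+D_Z+\partial_D\varsigma)\Psi(x)\]
for all $D\in H^2(T)$ and $x\in H^*(T)$.
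\end{theorem}

In a homogeneous series, the exponents that occur with a given power of $z$ lie in a translate of $\Gamma$.
So by the proof of Lemma~\ref{effective} we can regard these series as elements of $\K[[z]]$.

Let $v=\Psi(1)$.
The small quantum ring is generated by divisors, so modulo $z$ the image of $\Psi$ lies in the ideal generated by $v$.
By surjectivity $v$ is a unit.
Its component $v_0$ in $H^0(Z)$ at $z=0$ is therefore a nonzero multiple of $q^{-4/7}$ modulo $Q_1,Q_2$.

Fix a nonzero linear form $\lambda$ on $H^2(Z)$ that kills $c_1(Z)$.
We extend both $\lambda$ and $\gamma$ by zero to the other degrees of $H^*(Z)$.
By surjectivity we can fix a homogeneous class $x_*\in H^*(T)$ with
\[c_*:=\lambda(\Psi(x_*)/v)|_{z=0}\neq0.\]

\begin{lemma}\label{Tseed}
Let $M\geq0$ be an integer and let $\zeta\in H^1(C)\otimes H^1(B)$ satisfy $\zeta^2=0$.
Then $T$ has a seed $(P,\nu)$ such that
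\begin{enumerate}[label=\roman*)]
\item $\deg\nu=M+8(g-1)$, and $Q_1^M$ divides $\nu$,
\item all exponents of $\nu$ and of the $P(x)|_{z=e}$ lie in $\Gamma$,
\item $\theta=0$, $\xi_0(c_1(T))=0$ and $\xi_0(x_*)=c_*\zeta$.
\end{enumerate}
Given $s\geq0$, we can also arrange that $\nu c_*^s$ has a nonzero term with integral exponent.
\end{lemma}
\begin{proof}
Take $\gamma$ with $(d_1,d_2)=(M+d,d)$ for an integer $d\geq0$.
Define a graded ring homomorphism $\varphi:H^*(Z)\rightarrow A$ by
\[\varphi(a)=\gamma(a)p+\lambda(a)\zeta\quad\text{for }a\in H^2(Z),\qquad\varphi(H^4(Z))=0,\]
and put
\[P=\varphi(\Psi/v),\qquad\nu=Q^{\hat\gamma}\exp(\gamma(\varsigma))\,v_0^{2-2g}.\]
The series $\gamma(\varsigma)$ has degree $0$.
So it is constant modulo $Q_1,Q_2$, and its exponential is defined.

Theorem~\ref{iritani} gives $\Psi(D)/v=D_Z+\partial_D\varsigma+z\partial_Dv/v$, and then \eqref{small}.
It also follows that
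\begin{equation}\label{PD}
P(D)|_{z=e}=\varphi(D_Z+\partial_D\varsigma)+e\,\partial_Dv_0/v_0.
\end{equation}
The integral of this over $C$ is $D\cdot\hat\gamma+\partial_D\gamma(\varsigma)+(2-2g)\partial_Dv_0/v_0$, which proves \eqref{normalization}.

The degree of $\nu$ is $c_1(Z)\cdot\gamma-4(2-2g)$.
This gives i), and ii) for $\nu$.
The class $P(x)|_{z=e}$ lies in the span of $1$, $p$ and $\zeta$.
So $\theta=0$, and for $|x|\geq1$ all its exponents have degree at least $|x|-1\geq0$.
This proves ii).
The formula for $\xi_0(x_*)$ is the definition of $c_*$.
For $D=c_1(T)$ we have $\lambda(D_Z)=0$, and $\partial_D$ kills the degree $0$ series $\lambda(\varsigma)$.
So $\xi_0(c_1(T))=0$ by \eqref{PD}.

Finally, let $Q^\alpha$ be a term of $c_*^s$ of lowest order in $Q_1,Q_2$.
Then $\nu c_*^s$ has a nonzero term with exponent $\alpha+\hat\gamma+\frac87(g-1)f$.
Increasing $d$ by one adds $l_1+l_2-\frac{12}7f$, so this exponent is integral for a suitable $d$.
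\end{proof}

\section{Failure of reconstruction for genus~$g$}\label{failure}

\begin{theorem}\label{main}
For every $k\geq1$ there is a smooth projective variety $X$, with cohomology generated by classes of divisors, such that the following holds for every $g\geq1$.
There are classes $I'_{h,n}$, defined in all genera $h$ and satisfying the Kontsevich-Manin axioms for $X$, such that
\begin{enumerate}[label=\roman*)]
\item $I'_{h,n}$ is the Gromov-Witten class of $X$ if $h\neq g$ or $n<kg$,
\item some primary genus~$g$ invariant of $I'$ with $kg$ points differs from the Gromov-Witten invariant of $X$,
\item $I'$ has the same Virasoro expressions as the Gromov-Witten theory of $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
We take $X=T^{2k}\times U$ with $U=Z\times Z$.

\emph{Step 1: the seed.}
Let $r=kg$, and let $s_{il}$, for $1\leq i\leq2k$ and $1\leq l\leq g$, be a basis of $H^1(B,\Z)$.
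Let $a_l,b_l$ be a symplectic basis of $H^1(C)$.
For $1\leq i\leq k$ put
\[\zeta_i=\sum_la_ls_{il},\qquad\zeta_{k+i}=\sum_lb_ls_{k+i,l}.\]
The product of two of these classes vanishes if both indices are at most $k$ or both exceed $k$.
On the other hand
\begin{equation}\label{volume}
\int_B\prod_{i=1}^k\Big(\int_C\zeta_i\zeta_{k+i}\Big)^g=\pm(g!)^k.
\end{equation}
On the $i$-th factor $T$ we take a seed $(P_i,\nu_i)$ from Lemma~\ref{Tseed}, with $\zeta=\zeta_i$, $s=g$ and $M=M_i$, where
\[M_1=kg+(\dim X-16k-3)(g-1)>0,\qquad M_2=\cdots=M_{2k}=0.\]
On $U$ we take the augmentation $H^*(U)\rightarrow\Q$.
By Example~\ref{products} we obtain a seed for $X$.
It has $\deg\nu=r+(\dim X-3)(g-1)$ and $\xi_0(c_1(X))=0$.
Let $W$ be its trace and let $\delta_n=j_{n*}W_n$.
Then Lemma~\ref{pushforward} and Proposition~\ref{virasoro} apply, and $\delta_n=0$ for $n<kg$.

\emph{Step 2: a nonzero invariant.}
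Let $x_i\in H$ be the product of the pullbacks of $x_*$ from the factors $i$ and $k+i$.
Write $c_{*,i}$ for $c_*$ in the variables of the $i$-th factor.
By Lemma~\ref{Tseed} we have $\theta(x_i)=c_{*,i}\,c_{*,k+i}\int_C\zeta_i\zeta_{k+i}$.
We insert each of $x_1,\ldots,x_k$ exactly $g$ times.
By \eqref{witness} and \eqref{volume} the integral of $\delta_{kg}$ is
\[\pm(g!)^k\prod_{i=1}^{2k}\nu_i\,c_{*,i}^g.\]
The factors are series in separate variables, so the product has a nonzero term with integral exponent.

\emph{Step 3: return to the Novikov ring.}
Choose a $\Q$-linear map $\C\rightarrow\Q$ that does not kill the coefficient of this term.
Apply it to all coefficients of $\delta_n$ and discard the terms with nonintegral exponent.
Call the result $\delta'_n$.
This operation is $\Nov$-linear, preserves degrees and commutes with the $\partial_D$.
The conclusions of Lemma~\ref{pushforward} and Proposition~\ref{virasoro} are linear conditions on $\delta$, so they hold for $\delta'$ too.

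By Proposition~\ref{exponential} and Lemma~\ref{Tseed}, every exponent of $\delta_n$ is the sum of an effective integral class and an element of $\Gamma^{2k}$.
If the exponent is integral, it is effective by Lemma~\ref{effective}.
It is nonzero, since the construction is linear in $\nu$ and $M_1>0$.
So the classes
\[I'_{g,n}=I_{g,n}+\delta'_n,\qquad I'_{h,n}=I_{h,n}\quad(h\neq g)\]
have coefficients in $\Nov$ and agree with the Gromov-Witten classes $I$ for $\beta=0$.
This proves the theorem up to genus $g$.

\emph{Step 4: genus above $g$.}
We grade $H=H^*(T^{2k})\otimes H^*(U)$ by the degree on $U$, which runs from $0$ to $4$.
As $U$ has no rational curves, the operations $m_J$ and $S_0$ are linear over $H^*(U)$.
By the uniqueness in Lemma~\ref{extension}, $P_t(x)$ therefore depends only on the components of $t$ and $x$ of $U$-degree $0$.
It follows from \eqref{cumulants} and \eqref{unique} that $\delta'_n$ vanishes as soon as one argument has positive $U$-degree.

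Let $h\geq1$.
The space $\Mb_{h,0}(U,\beta)$ has virtual dimension $1-h-K_U\cdot\beta$, which is negative unless $h=1$ and $\beta=0$.
In that remaining case the virtual class of $\Mb_{1,n}\times U$ is $c_4(U)-\lambda_1c_3(U)$, where $\lambda_1$ is the Hodge class.
So all Gromov-Witten classes of $U$ of positive genus with a point insertion vanish.
By the product formula \cite{Be99}, $I_{h,n}$ vanishes as soon as one argument has $U$-degree $4$.

The diagonal of $X$ has $U$-degree $4$.
Hence we get zero if we glue $\delta'$ to $I_{h,n}$ with $h\geq1$, to a second copy of $\delta'$, or to itself.
These are the only new terms in the splitting axiom above genus $g$.
Each pair of directions in the second order part of $L_m$ has total $U$-degree at least $4$.
So by the same argument and Section~\ref{virasorobackground}, the Virasoro expressions above genus $g$ do not change either.
\end{proof}

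\begin{theorem}\label{variants}
In Theorem~\ref{main} one can take $X$ rational, if $I'$ is only required up to genus~$g$.
One can take $X$ simply connected of dimension $18$, if its cohomology is only required to be generated by $H^2(X)$.
\end{theorem}
\begin{proof}
The factor $U$ was only used in Step 4, so the first statement holds for $X=T^{2k}$.

For the second, let $V\subset\PP^3$ be a very general surface of degree at least $5$ with $h^{1,1}(V)>k$.
It has no rational curves \cite{Cl86}.
We take $X=T\times V\times V\times U$ with $U=V\times V$.
Choose independent linear forms $\sigma_1,\ldots,\sigma_k$ on $H^2(V,\C)$ that kill $c_1(V)$, $H^{2,0}$ and $H^{0,2}$.
On the two middle factors we use Example~\ref{products}, with complex coefficients, for the homomorphisms that kill $H^4(V)$ and send $a\in H^2(V)$ to
\[\sum_i\sigma_i(a)\zeta_i\qquad\text{and}\qquad\sum_i\sigma_i(a)\zeta_{k+i}.\]
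On $T$ we use Lemma~\ref{Tseed} with $\zeta=0$, $s=0$ and $M=kg+7(g-1)$.
On $U$ we take the augmentation.
Then $\deg\nu=r+15(g-1)$, as required.
In Step 2 we take $x_i=a^i\otimes a^i$ on the middle factors, with $\sigma_j(a^i)=\delta_{ij}$, and the integral is $\pm(g!)^k\nu$.
By multilinearity some choice of rational insertions also gives a nonzero term with integral exponent.
Steps 3 and 4 now give the axioms and parts i) and ii).

Part iii) needs one more argument, since the Virasoro operators use the first Hodge index.
Our seed is homogeneous for that grading as well as for $|\cdot|$.
So the proof of Proposition~\ref{virasoro} applies to $\delta$ with either grading.
However, the operators are not defined over $\Q$, so we must take care in choosing rational coefficients.
We do this by making the forms $\sigma_i$ rational.
Deform the middle factors to the Fermat surface $V'$ of the same degree, taken so large that $V'$ has Picard number greater than $k$.
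This is possible because the Fermat surface of degree $d$ contains $d$ disjoint lines, and these have negative self-intersection.
By deformation invariance the genus~$0$ Gromov-Witten classes of $V'$ vanish for $\beta\neq0$, which is all that Example~\ref{products} uses.
On $V'$ we can take for the $\sigma_i$ the pairings with independent divisor classes orthogonal to $c_1(V')$.

With this choice $\delta$ is the pullback of a family of multilinear maps along the rational quotient map
\[H\rightarrow H^*(T)\otimes(\Q\oplus\Q^k)\otimes(\Q\oplus\Q^k),\]
by the uniqueness argument of Step 4.
The genus~$0$ operations descend to this quotient, and on it the first Hodge index equals $|\cdot|$.
Hence $\dot u$ and $\dot y_0$ induce vector fields on it that are defined over $\Nov$.
The conclusion of Proposition~\ref{virasoro} is therefore again a $\Nov$-linear condition, and it passes to $\delta'$.
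So $T\times V'\times V'\times U$ has all the required properties.
\end{proof}

\begin{remark}\label{motivic}
The classes in Theorem~\ref{main} also satisfy the motivic axiom of \cite{KM94}.
The map $j_{n*}$ is invariant under the monodromy of $C$.
So it factors through the projection of $H^*(C[n])$ onto its $\mathrm{Sp}(2g)$-invariants.
By classical invariant theory these are generated by point classes and boundary divisors.
Hence the values of $\delta'_n$ are algebraic classes.
Since $H^*(X)$ is algebraic too, $\delta'_n$ is induced by an algebraic correspondence.
\end{remark}

\begin{thebibliography}{NWZ14}
\bibitem[Bea96]{Bea96} A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.
\bibitem[Be99]{Be99} K.~Behrend, The product formula for Gromov-Witten invariants, \emph{J. Algebraic Geom.} 8 (1999), 529--541.
\bibitem[BP00]{BP00} P.~Belorousski and R.~Pandharipande, A descendent relation in genus 2, \emph{Ann. Scuola Norm. Sup. Pisa} 29 (2000), 171--191.
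\bibitem[Cl86]{Cl86} H.~Clemens, Curves on generic hypersurfaces, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 629--636.
\bibitem[EHX97]{EHX97} T.~Eguchi, K.~Hori and C.-S.~Xiong, Quantum cohomology and Virasoro algebra, \emph{Phys. Lett. B} 402 (1997), 71--80.
\bibitem[FM94]{FM94} W.~Fulton and R.~MacPherson, A compactification of configuration spaces, \emph{Ann. of Math.} 139 (1994), 183--225.
\bibitem[Ge97]{Ge97} E.~Getzler, Intersection theory on $\Mb_{1,4}$ and elliptic Gromov-Witten invariants, \emph{J. Amer. Math. Soc.} 10 (1997), 973--998.
\bibitem[Gi01]{Gi01} A.~Givental, Gromov-Witten invariants and quantization of quadratic Hamiltonians, \emph{Mosc. Math. J.} 1 (2001), 551--568.
\bibitem[Gi04]{Gi04} A.~Givental, Symplectic geometry of Frobenius structures, in \emph{Frobenius manifolds}, Vieweg, 2004, 91--112.
\bibitem[Gi16]{Gi16} A.~Givental, Explicit reconstruction in quantum cohomology and K-theory, arXiv:1506.06431.
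\bibitem[Ir23]{Ir23} H.~Iritani, Quantum cohomology of blowups, arXiv:2307.13555.
\bibitem[KM94]{KM94} M.~Kontsevich and Yu.~Manin, Gromov-Witten classes, quantum cohomology, and enumerative geometry, \emph{Comm. Math. Phys.} 164 (1994), 525--562.
\bibitem[KM98]{KM98} M.~Kontsevich and Yu.~Manin, Relations between the correlators of the topological sigma-model coupled to gravity, \emph{Comm. Math. Phys.} 196 (1998), 385--398.
\bibitem[LW26]{LW26} X.~Liu and C.~Wang, An AI-generated proof of Virasoro conjecture for Gromov-Witten invariants, arXiv:2612.22837.
\bibitem[NWZ14]{NWZ14} K.~L.~Nguyen, C.~Woodward and F.~Ziltener, Morphisms of CohFT algebras and quantization of the Kirwan map, in \emph{Symplectic, Poisson, and noncommutative geometry}, MSRI Publ. 62, 2014.
\bibitem[PZ19]{PZ19} R.~Pandharipande and D.~Zvonkine, Cohomological field theories with non-tautological classes, \emph{Ark. Mat.} 57 (2019), 191--213.
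\bibitem[Te12]{Te12} C.~Teleman, The structure of 2D semi-simple field theories, \emph{Invent. Math.} 188 (2012), 525--588.
\bibitem[We22]{We22} T.~Wennink, Reconstruction theorems for genus 2 Gromov-Witten invariants, arXiv:2210.04038.
\end{thebibliography}
\end{document}
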